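\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\IH}{\mathit{IH}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\IE}{\mathsf{IE}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
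\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}

\title[Betti numbers of twisted $G$-Higgs moduli]{On the Betti numbers of moduli of twisted $G$-Higgs bundles over an elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Betti numbers of the moduli spaces of Higgs bundles for $\GL_n$ are known by work of Schiffmann, Mellit, Mozgovoy and O'Gorman. We solve the corresponding problem for an arbitrary reductive group $G$, including $E_6$, $E_7$ and $E_8$, when the curve has genus one. For every topological type and every twisting line bundle of positive degree we give a closed formula for the Poincar\'e series of the stack of semistable $G$-Higgs bundles and for the intersection Betti numbers of its moduli space. The formula is a finite sum that depends only on the root datum and the two degrees. Its terms are indexed by an elliptic version of the residual cosets of Heckman and Opdam.
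\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective curve of genus $g$, let $\cL$ be a line bundle on $X$ and let $G$ be a connected reductive group. An $\cL$-twisted $G$-Higgs bundle is a principal $G$-bundle $\xi$ together with a section of $\ad(\xi)\otimes\cL$. The problem of computing the Betti numbers of their moduli spaces goes back to Hitchin~\cite{Hi}, who solved it in rank two. Ranks three and four were treated in \cite{Go,GHS}, and arbitrary rank by Schiffmann~\cite{Sc} and Mellit~\cite{Me}. These results were extended from the canonical bundle to all $\cL$ of degree larger than $2g-2$ by Mozgovoy--Schiffmann~\cite{MS} and Mozgovoy--O'Gorman~\cite{MO}. The proofs in arbitrary rank classify nilpotent Higgs fields by their kernels and images, so they are tied to $\GL_n$.

For principal bundles without a Higgs field there is a formula valid for all groups, due to Atiyah--Bott~\cite{AB} and Laumon--Rapoport~\cite{LR}. It is an open problem to find its counterpart for Higgs bundles. The number of points of the moduli spaces has been related to the trace formula \cite{Ch,Yu} and to indecomposable $G$-bundles \cite{JY}, but these relations do not evaluate it. The point counts of generic $G$-character varieties are known \cite{KNWG}, but they do not give the Betti numbers, because the cohomology of these varieties is not pure.

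In this paper we settle the problem for curves of genus one. If $\cL$ is trivial, the bundle underlying a semistable Higgs bundle is itself semistable, and the moduli space is described in \cite{FGN}. This fails when $\ell=\deg\cL$ is positive, which is the case we consider. The moduli spaces then have dimension $\ell\dim G+\dim Z(G)$, and they are the phase spaces of the elliptic Hitchin systems with poles \cite{Bo,Ma}. We know of no earlier computation of their Betti numbers for a group of type $E_6$, $E_7$ or $E_8$.

\bigskip

We now state the result, with the notation of Section~\ref{sec_prelim}. We write $\cH_G^d$ for the stack of semistable Higgs bundles of degree $d\in\pi_1(G)$ and $\bH_G^d$ for its moduli space. Their cohomology and intersection cohomology are pure, so the Betti numbers are equivalent to the weight series $\E$ and $\IE$. These are series in a variable $t$, and $q=t^2$.

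\begin{thm*}[Theorem~\ref{thm_main}]
Let $X$ be an elliptic curve and let $\ell>0$. For every $G$ and $d$ there are explicit finite sets $\cN_G^d$, $\cN_G^{\prime d}$ of pairs consisting of a standard Levi subgroup $M_I$ and a slope $\nu$, such that
\[
 \E(\cH_G^d)=\sum_{(I,\nu)\in\cN_G^{\prime d}}(-1)^{|\Delta\setminus I|}\,
 q^{\ell(\dim G-\dim M_I)/2}\sum_{\lambda\in\cN_{M_I}^{\nu}}q^{f(\lambda)}R_\lambda .
\]
Here $f(\lambda)$ is a piecewise linear function of the slope of $\lambda$, and
\[
 R_\lambda=\frac1{|W_\lambda|}\sum_{w\in W_\lambda}\ \sum_{w\cC=\cC}
 \frac{\det(1-tw\mid X_*(S_\cC))^2}{\det(q-w\mid X_*(S_\cC))},
\]
where $W_\lambda$ is a relative Weyl group, $\cC$ runs over the finitely many residual cosets of $\lambda$, and $S_\cC$ is the torus that gives the direction of $\cC$. The polynomial $\IE(\bH_G^d)$ is an explicit linear combination of the analogous expressions for the Levi subgroups of $G$, twisted by elements of the Weyl group.
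\end{thm*}

For example, if $G=G_2$ and $\ell=1$, the moduli space has dimension $14$ and its intersection Poincar\'e polynomial is
\[
1+t^2+2t^3+2t^4+2t^5+4t^6+4t^7+6t^8+6t^9+16t^{10}+6t^{11}+5t^{12}.
\]
The terms that produce it are listed in the table at the end of the paper.

The proof compares two stratifications of one open substack of Higgs bundles, namely by the instability of the Higgs bundle and by that of the underlying bundle. This is a form of Arthur's truncation, which Chaudouard~\cite{Ch} used to count Higgs bundles for $\GL_n$. In genus one a stratum of the second kind reduces to a stack of semistable bundles with a section of a bundle of slope zero. The main step, Proposition~\ref{prop_key}, computes the weight series of this stack. In it we trade the unipotent part of the bundle for a maximal torus in the automorphism group of the pair.

\begin{rem}
We do not treat curves of higher genus. There the number of sections of a semistable bundle can jump for all slopes between $0$ and $2g-2$, and not only for the slope $0$, so Lemma~\ref{lem_bundle_strata} and Proposition~\ref{prop_key} do not carry over.
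\end{rem}

Section~\ref{sec_prelim} collects the results that we quote, defines the residual cosets and proves a combinatorial inversion lemma. Section~\ref{sec_main} contains the precise statement and its proof. In Section~\ref{sec_compl} we explain how to list the residual cosets from the root datum and we work out the cases of $\GL_2$ and $G_2$.

\section{Preliminaries}\label{sec_prelim}

\subsection{Notations and conventions}
The ground field is $\C$. We fix an elliptic curve $X$ and a line bundle $\cL$ on it of degree $\ell>0$. For a real number $c$ we put $c_+=\max(c,0)$.

Let $G$ be a connected reductive group with Lie algebra $\g$. We fix a pinning, with torus and Borel subgroup $T\subset B$. We denote by $\Phi$, $\Delta$ and $W$ the roots, the simple roots and the Weyl group. The fundamental weights $\varpi_\alpha$, $\alpha\in\Delta$, are taken in the rational span of the roots, and $\check\rho$ is the half sum of the positive coroots. We put
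\[
 \fa=X_*(T)\otimes\Q,\qquad \tau=\ell\check\rho\in\fa .
\]

For a Levi subgroup $M\supset T$ we write $W_M$ for its Weyl group and we put $\fa_M=X_*(Z(M)^\circ)\otimes\Q$. The degree of an $M$-bundle lies in $\pi_1(M)$, the quotient of $X_*(T)$ by the coroot lattice of $M$. The \emph{slope} of a degree is the projection of any of its lifts to $\fa_M$, along the coroots of $M$. The kernel of $\pi_1(M)\to\pi_1(G)$ is torsion free, so a degree lying over a given $d\in\pi_1(G)$ is determined by its slope. We will denote it by its slope. We say that $M$ is \emph{$d$-admissible} if some $d_M\in\pi_1(M)$ over $d$ has the same slope as $d$. A Levi subgroup that contains a $d$-admissible one is $d$-admissible.

A subset $I\subset\Delta$ gives a standard parabolic $P_I$ with Levi subgroup $M_I$, and a projection $Y\mapsto Y_I$ from $\fa$ to $\fa_{M_I}$. A \emph{type} for $(G,d)$ is a pair $\lambda=(I,\nu)$, where $\nu$ is the slope of an element of $\pi_1(M_I)$ over $d$. It is \emph{dominant} if $\alpha(\nu)>0$ for all $\alpha\in\Delta\setminus I$.

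The letter $\sigma$ denotes an automorphism of $G$ of finite order that preserves the pinning and fixes $d$. If $w\in W\rtimes\langle\sigma\rangle$ normalizes $M$, it acts on $M$ as such an automorphism, up to an inner one. Inner automorphisms act trivially on the cohomology of our stacks, so $w$ can play the role of $\sigma$ for $M$. We let $\varepsilon_M(w)=\pm1$ be the parity of the number of positive roots of $M$ that $w$ makes negative. It does not depend on the choice of positive roots. For Levi subgroups $M'\subset M$ normalized by $w$ we put
\begin{equation}\label{eq_c}
 n_{M'}^M=\tfrac{\ell}{2}(\dim M-\dim M'),\qquad
 c_{M'}^M(w)=\bigl(\varepsilon_M(w)\varepsilon_{M'}(w)\bigr)^\ell\,q^{n_{M'}^M}.
\end{equation}
Then $c_{M'}^Mc_M^G=c_{M'}^G$, and $c_M^G(w)$ depends only on the coset $wW_M$.

The vector bundle attached to a principal bundle $\xi$ and a representation $V$ is denoted by $V_\xi$.

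\subsection{Weight series}\label{ss_weights}
Let $\cX$ be an algebraic stack of finite type with affine stabilizers, with an action of a finite cyclic group $\langle\sigma\rangle$. We put $q=t^2$ and
\[
 \E(\cX,\sigma)=\sum_{i,k}(-1)^i\operatorname{tr}\bigl(\sigma\mid \operatorname{Gr}^W_kH^i_c(\cX,\Q)\bigr)\,t^k\in\Q((t^{-1})).
\]
For a variety we define $\IE$ in the same way from $\IH^*_c$. We omit $\sigma$ when it is trivial.

The series $\E$ is additive over invariant stratifications, so it makes sense for constructible subsets. It is preserved by an equivariant morphism that is an equivalence on $\C$-points. Suppose that all fibers of an equivariant morphism $\cX'\to\cX$ are irreducible of dimension $r$ and have $H^i_c=0$ for $i\neq2r$. We then say that the fibers are \emph{acyclic of dimension $r$}, and the Leray spectral sequence and the trace map give $\E(\cX',\sigma)=q^r\,\E(\cX,\sigma)$.

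\begin{rem}\label{rem_artin}
Traces can be recovered from quotient stacks. Indeed, $\E(\cX,\sigma)$ depends only on the group generated by $\sigma$, being a rational character, and its average over a subgroup $\Sigma\subset\langle\sigma\rangle$ is $\E([\cX/\Sigma])$. These two properties determine it, by induction on the order of $\sigma$. The first one also holds for any sum $\sum_{w\in W'\sigma}\psi(w)$, where $W'$ is a finite group on which $\sigma$ acts and $\psi(w)$ depends only on $\langle w\rangle$. This is because $w\mapsto w^k$ is a bijection $W'\sigma\to W'\sigma^k$ when $k$ is prime to the order of $W'\rtimes\langle\sigma\rangle$.
\end{rem}

\subsection{Higgs bundles}\label{ss_higgs}
A Higgs bundle is a pair $(\xi,\varphi)$ with $\xi$ a $G$-bundle and $\varphi\in H^0(X,\g_\xi\otimes\cL)$. Semistability is tested on the parabolic reductions that are compatible with $\varphi$. We use the following facts, for which see \cite{FHZ} and the earlier papers \cite{Fa,DP,BP}.

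\begin{enumerate}
\item[(H1)] The stack $\cH_G^d$ of semistable Higgs bundles of degree $d$ is smooth and of finite type, of dimension $\ell\dim G$. It has a quasi-projective good moduli space $\bH_G^d$, which is proper over the Hitchin base.
\item[(H2)] The Higgs vector bundle attached to a semistable Higgs bundle and an irreducible representation is semistable.
\item[(H3)] Every Higgs bundle of degree $d$ has a unique compatible reduction to a standard parabolic $P_I$ whose associated $M_I$-Higgs bundle is semistable of a slope $\mu$ such that $(I,\mu)$ is dominant. We call $(I,\mu)$ its Harder--Narasimhan (HN) type. The HN types define a stratification.
\end{enumerate}

Taking $\varphi=0$ in (H2) and (H3) gives the same statements for $G$-bundles. They have the following consequence.

\begin{enumerate}
\item[(H4)] If a Higgs bundle of HN type $(I,\mu)$ has a compatible reduction to $P_J$ of slope $\nu$, then $\varpi_\alpha(\nu)\le\varpi_\alpha(\mu)$ for all $\alpha\in\Delta\setminus J$.
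\end{enumerate}
To see this, let $V$ be irreducible of highest weight $k\varpi_\alpha$ with $k>0$. The reduction gives a $\varphi$-invariant line subbundle of $V_\xi$ of degree $k\varpi_\alpha(\nu)$. By (H2) and (H3), $V_\xi$ is filtered by semistable Higgs bundles of slopes at most $k\varpi_\alpha(\mu)$.

Scaling the Higgs field contracts $\bH^d_G$ to the fiber of the Hitchin map over the origin, which is proper. Hence $\IH^i(\bH_G^d)$ is pure of weight $i$, and
\begin{equation}\label{eq_purity}
 \sum_i\dim\IH^i(\bH_G^d)\,t^i=t^{2\dim\bH_G^d}\;\IE(\bH_G^d)\big|_{t\mapsto-1/t}.
\end{equation}

The stack and the space are related by the cohomological integrality theorem of Bu, Davison, Ib\'a\~nez N\'u\~nez, Kinjo and P\u{a}durariu.

\begin{thm}[\cite{BDIKP}]\label{thm_integrality}
Let $\Sigma\subset\langle\sigma\rangle$ be a subgroup. There is an isomorphism of graded mixed Hodge structures between $H_c^*([\cH_G^d/\Sigma])$ and
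\[
\Bigl(\bigoplus_M \IH_c^*(\bH_M^{d_M})\otimes H^*_c(BZ(M)^\circ)\otimes(\varepsilon_G\varepsilon_M)^\ell\,(-n_M^G)[-2n_M^G]\Bigr)^{W\rtimes\Sigma},
\]
where $M$ runs over the $d$-admissible Levi subgroups containing $T$.
\end{thm}

This is the Poincar\'e dual of their theorem for smooth almost orthogonal stacks, applied to $[\cH_G^d/\Sigma]$. Let us explain the translation. They prove that $\cH_G^d$ is almost orthogonal. This condition involves only the identity components of the stabilizers, so it passes to the quotient by $\Sigma$. The special faces of \cite{BDIKP} correspond to the conjugacy classes of admissible Levi subgroups. Each of them contributes, because a general point of $\cH_M^{d_M}$ is stable (see Remark~\ref{rem_stable}). Finally, by Riemann--Roch the tangent complex of $\cH_G^d$ along $\cH_M^{d_M}$ has the same virtual $Z(M)^\circ$-character as $\g^{\oplus\ell}$, so their cotangent sign is $(\varepsilon_G\varepsilon_M)^\ell$.

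In particular $H^*(\cH^d_G)$ is pure, and \eqref{eq_purity} holds also for the stack, with $H^i$ and $\E$ in place of $\IH^i$ and $\IE$. By Remark~\ref{rem_artin} we have
\begin{equation}\label{eq_integrality}
 \E(\cH_G^d,\sigma)=\frac1{|W|}\sum_{w\in W\sigma}\ \sum_{wM=M}c_M^G(w)\,b_M(w),\qquad
 b_M(w)=\frac{\IE(\bH_M^{d_M},w)}{\det(q-w\mid\fa_M)},
\end{equation}
the inner sum being over $d$-admissible Levi subgroups containing $T$.

\subsection{Semistable bundles in genus one}\label{ss_elliptic}
Let $\lambda=(I,\nu)$ be a dominant type and put $M=M_I$. We denote by $\Bun_\lambda$ the stack of semistable $M$-bundles of degree $\nu$. A polystable bundle has a reductive automorphism group, and it is stable exactly when the identity component of this group is central \cite{Ra}. We need two facts that are special to elliptic curves.

\begin{enumerate}
\item[(B1)] (Fr\u{a}\c{t}il\u{a} \cite{Fr1,Fr2}) There is a smallest standard Levi subgroup $L=L_\lambda$ of $M$ that is admissible for the degree $\nu$. Every bundle in $\Bun_\lambda$ has a reduction of slope $\nu$ to the corresponding parabolic of $M$. The simple factors of $L$ are of type $A$, and the semistable $L$-bundles of degree $\nu$ are stable. The determinant identifies their moduli space $\cA_\lambda$ with a connected component of $X_*(L/[L,L])\otimes\Pic(X)$.
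\end{enumerate}

We put $Z_\lambda=Z(L)^\circ$ and $W_\lambda=N_M(L)/L$. The group $W_\lambda$ acts on $Z_\lambda$ and on $\cA_\lambda$, and so does $\sigma$ if it fixes $\lambda$.

Fix a nontrivial $\mathbb G_a$-torsor on $X$. A nilpotent element $x\in\Lie\Aut(\xi)$ defines an action of $\mathbb G_a$ on $\xi$, and twisting $\xi$ by the torsor gives a bundle $\xi_x$.

\begin{enumerate}
\item[(B2)] The assignment $(\xi,x)\mapsto\xi_x$ is an equivalence from the groupoid of pairs with $\xi\in\Bun_\lambda$ polystable and $x$ nilpotent to the groupoid $\Bun_\lambda(\C)$. If $V$ is a representation of $M$ such that $V_\xi\otimes\cL$ is semistable of slope zero, then $H^0(V_{\xi_x}\otimes\cL)$ is the kernel of $x$ on $H^0(V_\xi\otimes\cL)$.
\end{enumerate}

This Jordan decomposition is a consequence of Atiyah's classification~\cite{At}; compare \cite{FM}. The classification says that twisting is an equivalence from polystable vector bundles of a given slope with a nilpotent endomorphism to semistable vector bundles of that slope. Summing over all slopes gives an equivalence of $\Q$-graded tensor categories, and (B2) follows by the Tannakian formalism.

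\subsection{Residual cosets}
We keep the dominant type $\lambda$. Let $\g_c$ be the eigenspace of $\nu$ in $\g$ for the eigenvalue $c\in\Q$, so that $\g_0=\Lie M$. For a polystable $\xi\in\Bun_\lambda$ we put
\[
 \h(\xi)=\bigoplus_{k\in\Z}\h_k(\xi),\qquad \h_k(\xi)=H^0\bigl(X,(\g_{-k\ell})_\xi\otimes\cL^k\bigr).
\]
This is a graded Lie algebra with $\h_0(\xi)=\Lie\Aut(\xi)$, and the grading is given by the element $y=-\nu/\ell$ of $\h_0(\xi)$. The bundles involved are polystable of slope zero, so their sections are parallel for the flat unitary connection. Thus $\h(\xi)$ is the fixed subalgebra of a compact group of automorphisms of the reductive Lie algebra $\bigoplus_k\g_{-k\ell}$. In particular it is reductive.

For a subtorus $S\subset Z_\lambda$, the abelian variety $J_S=X_*(S)\otimes\Pic^0(X)$ acts on $\cA_\lambda$ by tensoring, with finite stabilizers. We call an orbit $\cC$ a \emph{coset}. It determines the torus, which we denote by $S_\cC$. The Lie algebra of invariants $\h(\xi)^{S_\cC}$ is the same for all $\xi\in\cC$.

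\begin{defin}
A coset $\cC\subset\cA_\lambda$ with torus $S$ is \emph{residual} if, for $\xi\in\cC$,
\begin{equation}\label{eq_residual}
 \dim\h_0(\xi)^S-\dim\h_1(\xi)^S=\dim S .
\end{equation}
\end{defin}

If $L=T$, this says that the number of roots whose line bundle is $\cL$ along $\cC$, minus the number of roots whose line bundle is trivial along $\cC$, equals the codimension of $\cC$. This is the condition of Heckman and Opdam~\cite{HO}, with $\Pic(X)$ in place of the additive group.

\begin{lemma}\label{lem_graded}
Let $\xi\in\Bun_\lambda$ be polystable, let $S\subset\Aut(\xi)$ be a torus and let $H_0$ be the identity component of its centralizer in $\Aut(\xi)$. Then $H_0$ has an open orbit in $\h_1(\xi)^S$. For $v\in\h_1(\xi)^S$ the following are equivalent:
\begin{enumerate}
\item $S$ is a maximal torus of $\Aut(\xi,v)$;
\item the equality \eqref{eq_residual} holds and $v$ lies in the open orbit;
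\item the centralizer of $S$ in $\Aut(\xi,v)$ has identity component $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\h=\h(\xi)^S$. It is a $\Z$-graded reductive Lie algebra, so $H_0$ has finitely many orbits in $\h_1$ by \cite{Vi}, and one of them is open. The implications $(2)\Rightarrow(3)\Rightarrow(1)$ are clear.

Assume (1). Complete $v$ to an $\mathfrak{sl}_2$-triple $(v,h,v')$ with $h\in\h_0$ and $v'\in\h_{-1}$, taking the zero triple if $v=0$. The element $y-h/2$ is semisimple and kills $v$. Since $S$ is central in $H_0$, it is the only maximal torus of the stabilizer of $v$ in $H_0$. Hence $y-h/2\in\Lie S$, and so $\h_k$ is the $2k$-eigenspace of $h$. By the representation theory of $\mathfrak{sl}_2$, the map $\ad v:\h_0\to\h_1$ is surjective and its kernel is the centralizer of the triple. This kernel is reductive and has the central Cartan subalgebra $\Lie S$, so it equals $\Lie S$. This gives (2).
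\end{proof}

\begin{cor}\label{cor_finite}
There are finitely many residual cosets in $\cA_\lambda$.
\end{cor}
\begin{proof}
Let $\beta$ be a weight of $Z_\lambda$ in $\g_{-\ell}$, with weight space $\g_\beta$. It is nonzero because $\beta(\nu)=-\ell$. The locus $D_\beta\subset\cA_\lambda$ where $(\g_\beta)_\xi\otimes\cL$ has a nonzero section is therefore a finite union of cosets with torus $(\ker\beta)^\circ$. Let $\cC$ be residual and let $\xi\in\cC$. The common kernel of the weights $\beta$ that occur in $\h_1(\xi)^{S_\cC}$ acts trivially on this space, so by Lemma~\ref{lem_graded} its identity component is $S_\cC$. Hence $\cC$ is an irreducible component of the intersection of the corresponding $D_\beta$.
\end{proof}

If $\sigma$ fixes $\lambda$, we can now define
\begin{equation}\label{eq_R}
 R_\lambda(\sigma)=\frac1{|W_\lambda|}\sum_{w\in W_\lambda\sigma}\ \sum_{\substack{\cC\text{ residual}\\ w\cC=\cC}}
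 \frac{\det(1-tw\mid X_*(S_\cC))^2}{\det(q-w\mid X_*(S_\cC))} .
\end{equation}
We also put
\begin{equation}\label{eq_f}
 f(\lambda)=\ell\dim B+\sum_{\alpha\in\Phi^+}\bigl(\ell-\alpha(\nu)\bigr)_+ .
\end{equation}

\subsection{Two finite sets of types}
Among the types for $(G,d)$ we single out
\begin{align*}
 \cN_G^d&=\{(I,\nu):\ \alpha(\nu)>0\ \text{ and }\ \varpi_\alpha(\nu-\tau)\le0\ \text{ for all }\alpha\in\Delta\setminus I\},\\
 \cN_G^{\prime d}&=\{(I,\nu):\ \alpha(\nu-\tau_I)\le0\ \text{ and }\ \varpi_\alpha(\nu)>0\ \text{ for all }\alpha\in\Delta\setminus I\}.
\end{align*}
In both cases $0<\varpi_\alpha(\nu)\le\varpi_\alpha(\tau)$ for $\alpha\in\Delta\setminus I$, so both sets are finite.

\begin{lemma}\label{lem_obtuse}
Let $Y\in\fa_{M_I}$, and let $\alpha$ range over $\Delta\setminus I$.
\begin{enumerate}
\item If some $\varpi_\alpha(Y)$ is $>0$, there is an $\alpha$ with $\varpi_\alpha(Y)>0$ and $\alpha(Y)>0$.
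\item If some $\varpi_\alpha(Y)$ is $\le0$, there is an $\alpha$ with $\varpi_\alpha(Y)\le0$ and $\alpha(Y)\le0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $G$ is semisimple. For a $W$-invariant scalar product, the vectors $e_\alpha=(\check\alpha)_I$ have pairwise nonpositive products, and $(Y,e_\alpha)$ is a positive multiple of $\alpha(Y)$. Write $Y=\sum\varpi_\alpha(Y)e_\alpha=Y^+-Y^-$ according to the signs of the coefficients. Then $(Y,Y^+)\ge|Y^+|^2$, which gives (1). Likewise $(Y,Y^-)\le-|Y^-|^2$, which gives (2) if $Y^-\neq0$. If $Y^-=0$, any $\alpha$ with $\varpi_\alpha(Y)=0$ will do.
\end{proof}

The two sets are inverse to each other in the following sense. Let $\nu\in\fa$ be fixed by $\sigma$ and let $I\subset J$ be $\sigma$-stable subsets of $\Delta$. Write $\varpi^J_\alpha$ for the fundamental weights of $M_J$, and $(J\setminus I)/\sigma$ for the set of $\sigma$-orbits in $J\setminus I$. We put
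\begin{align*}
 K_I^J&=\one\bigl[\alpha(\nu_I)>0,\ \varpi^J_\alpha(\nu-\tau)\le0\ \ \forall\alpha\in J\setminus I\bigr],\\
 K_I^{\prime J}&=(-1)^{|(J\setminus I)/\sigma|}\,\one\bigl[\alpha(\nu_I-\tau_I)\le0,\ \varpi^J_\alpha(\nu)>0\ \ \forall\alpha\in J\setminus I\bigr].
\end{align*}
These are instances of the functions of \cite[Section~2]{Ar2}.

\begin{lemma}\label{lem_inversion}
The triangular matrices $K$ and $K'$ are inverse to each other.
\end{lemma}
\begin{proof}
For a $\sigma$-fixed $Y\in\fa$, consider the triangular matrix with entries
\[
 A(Y)_I^J=\one[\alpha(Y_I)>0\ \ \forall\alpha\in J\setminus I].
\]
Langlands' combinatorial lemma (\cite[Section~6]{Ar1}, see also \cite{LR}), applied to the relative root system of $\sigma$, says that
\[
 \bigl(A(Y)^{-1}\bigr)_I^J=(-1)^{|(J\setminus I)/\sigma|}\,\one[\varpi^J_\alpha(Y)>0\ \ \forall\alpha\in J\setminus I].
\]
Consequently
\[
 \bigl(A(Y)A(Y')^{-1}\bigr)_I^J=\prod_{\alpha\in(J\setminus I)/\sigma}\bigl(\one[\alpha(Y_I)>0]-\one[\varpi_\alpha^J(Y')>0]\bigr).
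\]
Note that $\alpha(\tau_I)\ge0$ for all simple roots $\alpha$.

Take $(Y,Y')=(\nu,\nu-\tau)$. If some $\varpi^J_\alpha(\nu-\tau)$ is positive, Lemma~\ref{lem_obtuse}(1) for the group $M_J$ shows that one factor vanishes. So the product is $K_I^J$.

Take $(Y,Y')=(\nu-\tau,\nu)$. If some $\varpi^J_\alpha(\nu)$ is nonpositive, Lemma~\ref{lem_obtuse}(2) shows that one factor vanishes. So the product is $K_I^{\prime J}$.

Thus $K=A(\nu)A(\nu-\tau)^{-1}$ and $K'=A(\nu-\tau)A(\nu)^{-1}$.
\end{proof}

\section{Main theorem and proofs}\label{sec_main}

With $R_\lambda$ and $f$ as in \eqref{eq_R} and \eqref{eq_f}, we put
\[
 F_G^d(\sigma)=\sum_{\lambda\in\cN_G^d,\ \sigma\lambda=\lambda}q^{f(\lambda)}R_\lambda(\sigma).
\]
When this is applied to a Levi subgroup, all the ingredients are computed inside that subgroup. For $w\in W$ let $\mu_w$ be the M\"obius function of the poset of Levi subgroups that contain $T$ and are normalized by $w$.

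\begin{thm}\label{thm_main}
Let $X$ be an elliptic curve, let $\cL$ have degree $\ell>0$, let $G$ be a connected reductive group and let $d\in\pi_1(G)$. Then, for every $\sigma$,
\begin{equation}\label{eq_main1}
 \E(\cH_G^d,\sigma)=\sum_{\substack{(I,\nu)\in\cN_G^{\prime d}\\ \text{fixed by }\sigma}}(-1)^{|(\Delta\setminus I)/\sigma|}\,q^{n^G_{M_I}}\,F_{M_I}^{\nu}(\sigma).
\end{equation}
Moreover
\begin{equation}\label{eq_main2}
 \IE(\bH_G^d)=\frac{(q-1)^{\dim Z(G)}}{|W|}\sum_{w\in W}\ \sum_{wM=M}\mu_w(M,G)\,c_M^G(w)\,\E(\cH_M^{d_M},w),
\end{equation}
where $M$ runs over the $d$-admissible Levi subgroups containing $T$ and the last factor is given by \eqref{eq_main1}.
\end{thm}

By \eqref{eq_purity}, these formulas give all the Betti numbers of $\cH_G^d$ and all the intersection Betti numbers of $\bH_G^d$.

We will compute the weight series of one stack in two ways. The first lemma provides the stack.

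\begin{lemma}\label{lem_truncation}
The HN type of a Higgs bundle $(\xi,\varphi)$ of degree $d$ lies in $\cN_G^d$ if and only if the HN type of the bundle $\xi$ does.
\end{lemma}
\begin{proof}
Let $(I,\nu)$ be any dominant type. By Lemma~\ref{lem_obtuse}(1) for the empty subset of $\Delta$, if $\varpi_\alpha(\nu-\tau)>0$ for some $\alpha\in\Delta$, then there is an $\alpha\in\Delta$ with
\begin{equation}\label{eq_gap}
 \varpi_\alpha(\nu)>\varpi_\alpha(\tau)\quad\text{and}\quad\alpha(\nu)>\ell .
\end{equation}
Such an $\alpha$ is not in $I$. Hence $(I,\nu)\in\cN_G^d$ if and only if $\varpi_\alpha(\nu-\tau)\le0$ for \emph{all} $\alpha\in\Delta$.

Now let $(I,\nu)$ be the HN type of $\xi$ and $(J,\mu)$ that of $(\xi,\varphi)$. By (H4) for the bundle $\xi$ we have $\varpi_\alpha(\mu)\le\varpi_\alpha(\nu)$ for $\alpha\notin J$. So if $(I,\nu)$ lies in $\cN^d_G$, then so does $(J,\mu)$.

Suppose that $(I,\nu)\notin\cN_G^d$ and choose $\alpha$ as in \eqref{eq_gap}. Extend the HN reduction of $\xi$ to the maximal parabolic $P=P_{\Delta\setminus\{\alpha\}}$. The bundle associated to $\g/\Lie P$ is filtered by semistable bundles of slopes at most $-\alpha(\nu)<-\ell$. Its twist by $\cL$ has no nonzero section, so the reduction to $P$ is compatible with $\varphi$. By (H4) we get $\varpi_\alpha(\mu)\ge\varpi_\alpha(\nu)>\varpi_\alpha(\tau)$, and so $(J,\mu)\notin\cN_G^d$.
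\end{proof}

\begin{lemma}\label{lem_higgs_strata}
Let $(I,\mu)$ be a dominant type fixed by $\sigma$. The stack of Higgs bundles of HN type $(I,\mu)$ has weight series $q^{n_{M_I}^G}\,\E(\cH_{M_I}^\mu,\sigma)$.
\end{lemma}
\begin{proof}
By (H3) we may replace it by the stack of $P_I$-Higgs bundles whose associated $M_I$-Higgs bundle $(\xi,\varphi)$ lies in $\cH_{M_I}^\mu$. Filter the unipotent radical of $P_I$ by its descending central series, and let the $M_I$-module $V$ be one of the graded pieces. Lifting a Higgs bundle through this step is governed by the hypercohomology of the complex
\[
 V_\xi\xrightarrow{\ \varphi\ }V_\xi\otimes\cL .
\]
The obstruction lies in $\mathbb H^2$, and when it vanishes the lifts form a stack isomorphic to $[\mathbb H^1/\mathbb H^0]$.

By Serre duality, $\mathbb H^2$ is dual to the space of morphisms of Higgs bundles $(\cL,0)\to(V^*_\xi,\varphi)$. By (H2) the target is a sum of semistable Higgs bundles of nonpositive slopes. Since $\ell>0$, we get $\mathbb H^2=0$. So the fibers at this step are acyclic of dimension $\ell\dim V$, by Riemann--Roch. These dimensions add up to $n_{M_I}^G$.
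\end{proof}

\begin{rem}\label{rem_stable}
The same computation applies when $\mu$ is central in $G$. It shows that the semistable Higgs bundles with a compatible reduction of central slope to $P_I$ form a locus of dimension at most $\ell\dim P_I$. Hence a general point of $\cH_G^d$ is stable.
\end{rem}

We turn to the stratification by the underlying bundle. For a dominant type $\lambda$, let $\cP_\lambda$ be the stack of pairs $(\xi,v)$ with $\xi\in\Bun_\lambda$ and $v\in H^0\bigl((\g_{-\ell})_\xi\otimes\cL\bigr)$.

\begin{lemma}\label{lem_bundle_strata}
Let $\lambda=(I,\nu)$ be a dominant type fixed by $\sigma$. The stack $\mathcal S_\lambda$ of Higgs bundles whose underlying bundle has HN type $\lambda$ has weight series $q^{f(\lambda)}\,\E(\cP_\lambda,\sigma)$.
\end{lemma}
\begin{proof}
Let $\widetilde\cP$ be the stack of pairs $(\xi,\varphi)$ with $\xi\in\Bun_\lambda$ and $\varphi\in H^0(\g_\xi\otimes\cL)$. On an elliptic curve a semistable vector bundle has $H^1=0$ if its slope is positive and $H^0=0$ if its slope is negative. Therefore the map $\widetilde\cP\to\cP_\lambda$ that keeps only the component of $\varphi$ in $\g_{-\ell}$ has as fibers vector spaces of dimension
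\[
 \ell\dim T+\sum_{\alpha\in\Phi}(\alpha(\nu)+\ell)_+ .
\]
For the same reason, the HN reduction of a $G$-bundle of type $\lambda$ reduces further to $M_I$, and these reductions form a torsor under a unipotent group of dimension $\sum_{\alpha\in\Phi^+}\alpha(\nu)$. These torsors are the fibers of $\widetilde\cP\to\mathcal S_\lambda$. The difference of the two dimensions is $f(\lambda)$.
\end{proof}

The next lemma is a cohomological form of Steinberg's theorems that a finite reductive group has as many maximal tori as unipotent elements \cite{St}.

\begin{lemma}\label{lem_steinberg}
Let $H$ be a linear algebraic group with a maximal torus $S$ whose centralizer has identity component $S$. Then the variety of nilpotent elements of $\Lie H$ and the variety of maximal tori of $H$ are both acyclic of dimension $\dim H-\dim S$.
\end{lemma}
\begin{proof}
We may assume that $H$ is connected. Let $\overline H$ be its reductive quotient. The first variety is the product of the nilpotent cone of $\overline H$ and the Lie algebra of the unipotent radical. It is a contractible rational homology manifold \cite{BM} of the stated dimension. The second variety is $H/N_H(S)$, which is smooth of the stated dimension. Its rational cohomology consists of the Weyl group invariants in the cohomology of the flag variety of $\overline H$, so it is $\Q$ in degree $0$. In both cases Poincar\'e duality finishes the proof.
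\end{proof}

\begin{prop}\label{prop_key}
For every dominant type $\lambda$ fixed by $\sigma$ we have $\E(\cP_\lambda,\sigma)=R_\lambda(\sigma)$.
\end{prop}
\begin{proof}
We use the notation $M$, $L$ of Section~\ref{ss_elliptic}. Let $\Sigma\subset\langle\sigma\rangle$ be a subgroup and put $\widetilde W=W_\lambda\rtimes\Sigma$. By Remark~\ref{rem_artin} it suffices to show that $\E([\cP_\lambda/\Sigma])$ is the average of $R_\lambda$ over $\Sigma$. Writing $\widetilde W_\cC$ for the stabilizer of $\cC$, this means
\begin{equation}\label{eq_goal}
 \E([\cP_\lambda/\Sigma])=\sum_{\cC}\frac1{|\widetilde W_\cC|}\sum_{w\in\widetilde W_\cC}
 \frac{\det(1-tw\mid X_*(S_\cC))^2}{\det(q-w\mid X_*(S_\cC))},
\end{equation}
where $\cC$ runs over representatives of the $\widetilde W$-orbits of residual cosets.

\emph{Step 1: replacing nilpotent elements by tori.} Let $\cQ\subset\cP_\lambda$ be the constructible locus of pairs $(\xi,v)$ with $\xi$ polystable. We replace it by the disjoint union of $\sigma$-stable strata on which the dimension and the rank of $\Aut(\xi,v)$ are constant. We consider two stacks over $\cQ$.

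The first, $\cQ^{\mathrm{nil}}$, classifies the triples $(\xi,v,x)$ with $x\in\Lie\Aut(\xi,v)$ nilpotent. By (B2) the morphism $(\xi,v,x)\mapsto(\xi_x,v)$ from $\cQ^{\mathrm{nil}}$ to $\cP_\lambda$ is an equivalence on $\C$-points.

The second, $\cQ^{\mathrm{tor}}$, classifies the triples $(\xi,v,S)$ with $S$ a maximal torus of $\Aut(\xi,v)$. A torus of automorphisms of $\xi$ is fiberwise conjugate to a fixed torus $S_0\subset M$, and giving it amounts to giving a reduction of $\xi$ to $Z_M(S_0)$, up to the finite group $N_M(S_0)/Z_M(S_0)$. This defines the algebraic structure. Step 2 will show that finitely many $S_0$ suffice. The group $\Aut(\xi,v)$ acts transitively on the fiber over $(\xi,v)$, so the reduced fiber is its variety of maximal tori.

By Lemma~\ref{lem_graded}, the groups $\Aut(\xi,v)$ satisfy the hypothesis of Lemma~\ref{lem_steinberg}. So over each stratum of $\cQ$ the two stacks have acyclic fibers of the same dimension. Putting $\cY=[\cQ^{\mathrm{tor}}/\Sigma]$, we get
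\[
 \E([\cP_\lambda/\Sigma])=\E([\cQ^{\mathrm{nil}}/\Sigma])=\E(\cY).
\]

\emph{Step 2: the points of $\cY$.} Let $(\xi,v,S)$ be a point of $\cY$. Choose a maximal torus $\widetilde S\supset S$ of the reductive group $\Aut(\xi)$. It defines a reduction of $\xi$ of slope $\nu$ to a Levi subgroup $L'$ of $M$, which we may take to be standard. This reduction is polystable, and the identity component $\widetilde S$ of its automorphism group is central, so it is stable. Now $L'\supset L$ by the minimality of $L$, and (B1) applied to $L'$ shows that a stable bundle can exist only if $L'=L$. We may therefore assume that $\xi\in\cA_\lambda$ and $S\subset\widetilde S=Z_\lambda$.

By Lemma~\ref{lem_graded}, the points of $\cY$ are thus represented by the triples $(\xi,v,S_\cC)$, where $\xi$ lies in a residual coset $\cC$ and $v$ lies in the open orbit of $\h_1(\xi)^{S_\cC}$, and all such triples occur. We claim the following for two such triples $(\xi,v,S)$ and $(\xi',v',S')$.

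\begin{enumerate}
\item[$(*)$] An isomorphism of tori $u:S\to S'$ is induced by an isomorphism between the two triples in $\cY$ if and only if it is induced by an element $w\in\widetilde W$ with $w\xi=\xi'$ in $\cA_\lambda$.
\end{enumerate}

Suppose that an isomorphism of triples is given. The maximal tori of $\Aut(\xi)$ containing $S$ are conjugate under the centralizer of $S$. So, forgetting $v$, we can modify the isomorphism, without changing $u$, so that it carries $Z_\lambda$ to $Z_\lambda$. It then matches the two reductions to $L$ up to an element of $\widetilde W$, which is the required $w$. Conversely, such a $w$ gives an isomorphism $(\xi,S)\to(\xi',S')$, twisted by an element of $\Sigma$. It takes $v$ into the open orbit, so after composing with an automorphism that centralizes $S'$ it takes $v$ to $v'$. This proves $(*)$.

In particular $\cY$ is the disjoint union of pieces $\cY_\cC$ indexed by the $\widetilde W$-orbits of residual cosets. There are finitely many of them by Corollary~\ref{cor_finite}.

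\emph{Step 3: the weight series of a piece.} Fix a residual coset $\cC$ with torus $S$, and a triple $(\xi,v,S)$ with $\xi\in\cC$. We regard $J_S$ as the moduli space of $S$-bundles of degree zero trivialized at the origin of $X$. Then $p(\eta)=(\xi\otimes\eta,v,S)$ defines a morphism $p:J_S\to\cY$ with image $\cY_\cC$.

An isomorphism $\gamma:p(\eta_1)\to p(\eta_2)$ induces an automorphism $u_\gamma$ of $S$. By twisting, it gives isomorphisms $p(\eta_1+\eta)\to p(\eta_2+u_\gamma\eta)$ for all $\eta\in J_S$. Hence the pairs $(\eta,\gamma:p(0)\to p(\eta))$ form an algebraic group $N$, which acts on $J_S$ by affine maps with linear parts $u_\gamma$, and the morphism $[J_S/N]\to\cY_\cC$ is an equivalence on $\C$-points.

By $(*)$ only finitely many $\eta$ occur in $N$, and so $N^\circ=S$ by Lemma~\ref{lem_graded}(3). Thus $[J_S/N]$ is the quotient of $J_S\times BS$ by the finite group $N/S$. Translations act trivially on $H^*(J_S)=\bigwedge^*\bigl(H^1(X)\otimes X^*(S)\bigr)$, and therefore
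\[
 \E(J_S\times BS,\gamma)=\frac{\det(1-tu_\gamma\mid X_*(S))^2}{\det(q-u_\gamma\mid X_*(S))}.
\]
The series $\E(\cY_\cC)$ is the average of this expression over the image of $N$ in $\Aut(S)$. By $(*)$ this image is also the image of $\widetilde W_\cC$. This proves \eqref{eq_goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Consider the stack of Higgs bundles that satisfy the equivalent conditions of Lemma~\ref{lem_truncation}. It is of finite type and has two finite stratifications indexed by $\cN_G^d$. Only the strata fixed by $\sigma$ contribute to the trace of $\sigma$. Comparing Lemma~\ref{lem_higgs_strata} with Lemma~\ref{lem_bundle_strata} and Proposition~\ref{prop_key}, we obtain
\begin{equation}\label{eq_recursion}
 F_G^d(\sigma)=\sum_{\substack{(I,\nu)\in\cN_G^d\\ \text{fixed by }\sigma}}q^{n_{M_I}^G}\,\E(\cH_{M_I}^\nu,\sigma).
\end{equation}

Substitute this identity, for the groups $M_J$, in the right hand side of \eqref{eq_main1}. The analogue of $\tau$ for $M_J$ is $\tau-\tau_J$, and it has the same pairing as $\tau$ with the weights $\varpi_\alpha^J$. Hence, for a $\sigma$-fixed type $(I,\nu)$, the coefficient of $q^{n^G_{M_I}}\E(\cH_{M_I}^\nu,\sigma)$ is $\sum_JK_I^JK_J^{\prime\Delta}$. By Lemma~\ref{lem_inversion} this is $1$ if $I=\Delta$ and $0$ otherwise. This proves \eqref{eq_main1}.

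For the second formula, let $M$ be $d$-admissible and normalized by $w\in W$. The identity \eqref{eq_integrality} for $M$ reads
\[
 \E(\cH_M^{d_M},w)=\frac1{|W_M|}\sum_{w'\in wW_M}\ \sum_{\substack{M'\subset M\\ w'M'=M'}}c_{M'}^M(w')\,b_{M'}(w'),
\]
with $M'$ running over $d$-admissible Levi subgroups. The factor $\mu_w(M,G)\,c_M^G(w)$ is constant on the coset $wW_M$. So the double sum in \eqref{eq_main2} equals
\[
 \sum_{w\in W}\ \sum_{wM'=M'}c_{M'}^G(w)\,b_{M'}(w)\sum_{\substack{M\supset M'\\ wM=M}}\mu_w(M,G).
\]
Every Levi subgroup containing $M'$ is $d$-admissible, so the last sum vanishes unless $M'=G$. What remains is $\sum_wb_G(w)=|W|\,\IE(\bH_G^d)/(q-1)^{\dim Z(G)}$.
\end{proof}

\section{Complements}\label{sec_compl}

\subsection{Listing the residual cosets}
The formulas of Theorem~\ref{thm_main} can be evaluated without reference to the curve. The simple roots of $L_\lambda$ are given by an integrality test on the fundamental weights, and the groups $L_\lambda$ and $W_\lambda$ are tabulated in \cite{Fr1}.

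By the theorem of Narasimhan--Seshadri and Ramanathan (see \cite{Ra,AB}), a point of $\cA_\lambda$ is the same as a conjugacy class of pairs $(a,b)$ in a maximal compact subgroup of $L_\lambda$, with a commutator prescribed by the degree. Up to central elements, $a$ and $b$ are products of the clock and shift matrices of the simple factors \cite{BFM}. We normalize the correspondence so that $\cL$ is given by the pair $(1,1)$. Then $\h_k(\xi)^S$ is the subspace of $\g_{-k\ell}$ fixed by $a$, $b$ and $S$, and the determinant identifies $\cA_\lambda$ with the square of the compact form of $L_\lambda/[L_\lambda,L_\lambda]$.

In this description the divisors $D_\beta$ of Corollary~\ref{cor_finite} become explicit unions of translated subtori. One lists the components of their intersections and keeps those that satisfy \eqref{eq_residual}. In particular the answer depends only on the root datum of $G$, on $d$ and on $\ell$.

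In the examples below we use the abbreviations
\[
 u_1=\frac{(1-t)^2}{q-1},\qquad u_2=\frac{(1+t)^2}{q+1},\qquad s=\frac{u_1^2+u_1u_2}2,
\]
\[
 u_3=\frac{(1+t+q)^2}{q^2+q+1},\qquad u_6=\frac{(1-t+q)^2}{q^2-q+1}.
\]

\subsection{The group $\GL_2$}
We first check the theorem against a known case. Let $d$ be odd. The set $\cN_G^d$ consists of the semistable type, for which $f=4\ell$ and $R=u_1$, and of the types with $M=T$ and $\alpha(\nu)=k$, where $k$ is odd and $0<k\le\ell$. For these $f=4\ell-k$. If $k<\ell$ the only residual coset is $\cA_\lambda$, and $R=u_1^2$. If $k=\ell$ there is also one divisor, and $R=u_1^2+u_1$. The theorem gives
\[
 \E(\bH_G^d)=(1-t)^2q^{3\ell}\Bigl(q^\ell+\sum_{k}\E(\Sym^{\ell-k}X)\Bigr),
\]
in agreement with Hitchin's description of the fixed points of the scaling action.

For $d=0$ and $\ell=1$ we find $\E(\cH_G^0)=q^4s$ and $\IE(\bH_G^0)=q^3(1+q)(1-t)^2$. This is the same polynomial as in odd degree, as it should be by \cite{MO}. For the outer automorphism $\sigma$, formulas \eqref{eq_main1} and \eqref{eq_integrality} give $\IE(\bH_G^0,\sigma)=q^3(1+q)(1+t)^2$.

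\subsection{The group $G_2$}
Let $\ell=1$, and let $\alpha$ and $\beta$ be the short and the long simple root. The set $\cN_G^0$ has ten elements, listed in the following table.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
$(\alpha(\nu),\beta(\nu))$ & $M$ & $L_\lambda$ & $f(\lambda)$ & $R_\lambda$\\
\hline\hline
$(0,0)$ & $G_2$ & $T$ & $14$ & $R_0=\frac1{12}(u_1^2+u_2^2+6u_1u_2+2u_3+2u_6)$\\
\hline\hline
$(0,\frac12)$ & $\GL_2$ & $\GL_2$ & $11$ & $u_1+1$\\
\hline
$(0,1)$ & $\GL_2$ & $T$ & $9$ & $s+2u_1+8$\\
\hline
$(0,\frac32)$, $(0,\frac52)$ & $\GL_2$ & $\GL_2$ & $9$ & $u_1$\\
\hline
$(0,2)$ & $\GL_2$ & $T$ & $9$ & $s$\\
\hline\hline
$(\frac12,0)$ & $\GL_2$ & $\GL_2$ & $10$ & $u_1+1$\\
\hline
$(1,0)$ & $\GL_2$ & $T$ & $9$ & $s+u_1$\\
\hline
$(\frac32,0)$ & $\GL_2$ & $\GL_2$ & $9$ & $u_1$\\
\hline\hline
$(1,1)$ & $T$ & $T$ & $8$ & $(u_1+1)^2$\\
\hline
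\end{tabular}
\end{center}

\medskip

Let us explain the row $(0,1)$, where $\g_{-1}$ is the space of binary cubic forms. Here $\cA_\lambda=X\times X$, the group $W_\lambda$ exchanges the coordinates $x_1$ and $x_2$, and the four weights give the divisors
\[
 x_1=0,\qquad x_2=0,\qquad 2x_1=x_2,\qquad 2x_2=x_1 .
\]
The whole surface contributes $s$. The four divisors are residual and form two free orbits, which contribute $2u_1$. The residual points are the origin, six points of order two and eight points of order three. They form $1+3+4=8$ orbits.

From \eqref{eq_recursion} and the results for $\GL_2$ we get
\[
 \E(\cH^0_{G_2})=q^{14}R_0+q^8\bigl((1-t)^2(q^2+2q+3)+q^3+q^2+8q+1\bigr).
\]
By \eqref{eq_integrality},
\[
 \IE(\bH^0_{G_2})=\E(\cH^0_{G_2})-q^8(1+q)(u_1-u_2)-\frac{q^8}{12}\bigl(u_1^2+u_2^2-6u_1u_2+2u_3+2u_6\bigr).
\]
All the denominators cancel, and \eqref{eq_purity} yields the polynomial stated in the introduction.

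\end{document}
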